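# The Capacity Potential of Large Relay Networks with Imperfect Channel Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-hop network with $N$ parallel relays in Rayleigh block fading, where the relays have imperfect channel state information (CSI) on their links to the destination. The cut-set bound grows as $\log N$ no matter what the relays know. We prove that the capacity instead equals $\log\bar\gamma+\beta+O(\log\log N)$, where $\bar\gamma$ is the average signal-to-noise ratio (SNR) and $\beta$ is the beamforming gain, in nats, that the CSI supports. This holds for any fixed SNR, coherence time and estimation accuracy, and for any feedback format. The converse covers all codes and all relay operations. In particular, if the relays know only estimated SNRs, or nothing at all, the capacity is $\Theta(\log\log N)$, the order already attained by relay selection.

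The paper thus settles, in the negative, the following question: Can coding recover the array gain that a relay network loses through poor channel knowledge?

## I. Introduction

A set of parallel relays can be used in two basic ways. In relay selection, one relay is active at a time [1]. This requires no phase coordination, and its rate grows as $\log\log N$ in Rayleigh fading. In distributed beamforming, all relays forward their observations so that these add in phase at the destination. The rate then grows as $\log N$, which is optimal [2]–[4].

Both techniques rely on CSI, which in practice is noisy, outdated and coarsely quantized. The effect on relay selection was studied in [5] and, under a unified estimation model, by Michalopoulos, Chatzidiamantis, Schober and Karagiannidis [6]. They expressed the diversity order through the correlation $\rho$ between the actual and the estimated channel gains. Similarly, amplify-and-forward (AF) relaying loses its array gain when the relays have no CSI [3]. These results describe particular protocols. They do not tell us whether a better protocol could avoid the loss.

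For capacity, this question requires a converse that depends on the CSI. The cut-set bound is $\log(N\bar\gamma)+O(1)$ even if the relays know nothing. The approximations in [7], [8] have gaps of order $\log N$, which is the size of the gain in question. Bounds stronger than the cut-set bound are known for a single relay [9]–[11], and for relays with separate digital links to the destination [12], [13]. The obstacle in our network is that the relay signals are superimposed, and superposition can average the $N$ observations in a single channel use. To the best of our knowledge, it was not known whether the capacity without CSI at the relays grows as $\log\log N$, as $\log N$, or at a rate in between.

The contributions of this paper are the following.

- We determine the capacity to within $O(\log\log N)$ for every form of CSI derived from imperfect estimates (Theorem 2). With $B$ feedback bits per frame, for example, the best capacity is $\log\bar\gamma+\log(1+\rho\min\{B,N\})+O(\log\log N)$.

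- We show that without phase information the capacity is $\Theta(\log\log N)$. Hence relay selection is order-optimal among all protocols, and the cut-set bound is too large by an unbounded factor. In fast fading without CSI, the coefficient of $\log\log N$ lies between 2 and 3 (Theorem 3).

- We derive the general converse from a reduction of the multiple-access hop to relay selection (Theorem 1). Apart from the beamforming gain, the superposition of all relay signals reveals little more than polylogarithmically many selected relays per frame do.

Overall, the array gain of the network is set by its CSI. The capacity theorems are given in Section VI, and their scope is discussed in Section VII. They rest on the reduction in Section V and on a bound for selection procedures in Section IV. The CSI model is introduced in Section III, and the system model is described next.

## II. System Model

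We consider a source, $N$ half-duplex relays and a destination, each with one antenna. There is no direct link, and the relays do not hear each other.

*Channel Model.* A codeword spans $n$ frames, each containing $L$ symbols per hop. In frame $b$, relay $i$ and the destination receive

$$y_{b,i}=\sqrt{\bar\gamma}\,h_{b,i}\,x_b+z_{b,i},\tag{1}$$

$$y_b=\sum_{i=1}^N g_{b,i}\,s_{b,i}+z_b=S_b\,g_b+z_b.\tag{2}$$

Here $x_b,s_{b,i}\in\mathbb C^L$ are the source and relay signals, and $S_b$ is the $L\times N$ matrix with columns $s_{b,i}$. All fading coefficients and noise entries are independent $\mathcal{CN}(0,1)$ variables. The average power per symbol is at most $1$ at the source and at most $\bar\gamma$ at each relay, so every link has average SNR $\bar\gamma$. We assume $\bar\gamma\ge1$. The symbols $x$, $y_i$, $S$ and $y$ denote whole sequences.

*Relaying Process.* The source and the relays share side information $\mathcal U$. It consists of all first-hop coefficients and of the second-hop CSI specified in Section III, and it may be known in advance. The codeword $x$ is any function of $\mathcal U$ and the message $M$. The signal of relay $i$ is any function of $\mathcal U$ and $y_i$. The destination knows $\mathcal U$ and all channels exactly. The capacity $C$ is measured in nats per source symbol, so half-duplex operation halves all rates below.

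*Notation.* We write $\mathsf H$ for entropy, $\mathsf h$ for differential entropy, and $|\cdot|$ for the Euclidean or Frobenius norm. We set

$$\ell=1+\log N,\qquad \mu=\lceil 2L\log(eNL\bar\gamma)\rceil.\tag{3}$$

Constants in $O(\cdot)$ are absolute, unless some parameters are declared fixed. For unit exponential variables $\xi_i$ and $a,a_i\ge0$, we use the standard bounds

$$E\log(1+a\xi_1)\ge\log(1+a)-1,\quad E\log\sum_i a_i\xi_i\ge\log\sum_i a_i-1,\quad E\max_{i\le K}\xi_i\le1+\log K.\tag{4}$$

The maximum of $N$ independent $\xi_i$ has the law of $\sum_i\xi_i/i$, so its logarithm has mean $\log\ell+O(1)$.

The cut around the source gives

$$C\le\log(4N\bar\gamma).\tag{5}$$

No cut gives much less. Every cut is crossed by at least $N/2$ links of one hop, so with independent Gaussian inputs its value is at least $\log(N\bar\gamma)-O(1)$.

## III. Imperfect CSI Model

The second-hop channel is related to its estimate by

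$$g_b=\sqrt\rho\,\hat g_b+\sqrt{1-\rho}\,\tilde g_b,\qquad 0\le\rho<1,\tag{6}$$

where $\hat g_b$ and $\tilde g_b$ are independent $\mathcal{CN}(0,I_N)$ vectors, independent across frames. As in [6], $\rho$ is the correlation coefficient between $|g_{b,i}|^2$ and $|\hat g_{b,i}|^2$.

The CSI of frame $b$ is $U_b$, an arbitrary fixed function of $\hat g_b$. Thus $\mathcal U$ consists of all $h_{b,i}$ and $U_b$. Let $\mathcal G$ collect all $\hat g_b$ and $\tilde g_b$. Given $\mathcal U$, the message and all transmitted signals are independent of $\mathcal G$.

Dropping the frame index, we define the *beamforming gain* of the CSI as

$$\beta=E\Big[\max_{|w|=1}E\big[\log(1+|w^Tg|^2)\,\big|\,U\big]\Big].\tag{7}$$

Note that $0\le\beta\le\log(1+N)\le\mu$.

**Lemma 1.** *Up to an absolute additive constant, $\beta$ takes the values in Table I.*

**Table I.** Beamforming gain for common types of CSI.

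| CSI | $\beta$ |
|---|---|
| None | $0$ |
| All estimated SNRs | $\log(1+\rho\ell)$ |
| $B\ge1$ bits per frame, best quantizer | $\log(1+\rho\min\{B,N\})$ |
| All complex estimates | $\log(1+\rho N)$ |

*Proof.* For a unit vector $w=w(U)$, Jensen's inequality gives
$$E\log(1+|w^Tg|^2)\le\log(2+\rho E|w^T\hat g|^2).$$
The expectation on the right is at most $N$ in all cases. It equals $1$ without CSI. It is at most $\ell$ if $U$ contains no phases, and at most $1+B\log2$ if $w$ takes $2^B$ values, both by (4).

In the other direction, $\log(1+|z|^2)$ is subharmonic and $\log(1+\rho e^t)$ is convex. Hence
$$E\log(1+|w^Tg|^2)\ge\log\big(1+\rho\exp E\log|w^T\hat g|^2\big).$$
For the second row, select the relay with the largest estimated SNR. For the last two rows, take $w_i=K^{-1/2}\operatorname{sign}\operatorname{Re}\hat g_i$ on $K$ relays, with $K=\min\{B,N\}$ and $K=N$, respectively. Then $E\log|w^T\hat g|^2\ge\log K-O(1)$ by concavity. ∎

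## IV. Information Conveyed by Relay Selection

This section bounds what an observer can learn about the message by repeatedly selecting relays.

### A. A Noisy Copy of the Codeword

We use Borell's reverse hypercontractivity [14]. If $\zeta,\zeta'$ are independent standard Gaussian vectors, $0<u<1$ and $f\ge0$, then

$$E_\zeta\log E_{\zeta'}f\big(\sqrt u\,\zeta+\sqrt{1-u}\,\zeta'\big)\ge\frac1{1-u}\log E f(\zeta)^{1-u}.\tag{8}$$

Its use in relay converses is due to Liu and Özgür [10].

Fix $0<\eta\le1$ and put $u=\eta/(1+\eta)$. Let $\tilde x_b=x_b+v_b$, where, given $\mathcal U$, the $v_b\sim\mathcal{CN}(0,\sigma_b^2I_L)$ are independent of everything else and
$$\sigma_b^2=\frac{u}{\bar\gamma\max_i|h_{b,i}|^2}.$$
With fresh standard noise $\tilde z_{b,i}$, define the surrogate observations

$$\tilde y_{b,i}=\sqrt{\bar\gamma}\,h_{b,i}\tilde x_b+\sqrt{1-\bar\gamma|h_{b,i}|^2\sigma_b^2}\;\tilde z_{b,i}.$$

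They can be generated from $(\tilde x,\mathcal U)$, independently across relays.

**Lemma 2.** *We have*

$$I(x;\tilde x\mid\mathcal U)\le nL\big[\log(\bar\gamma\ell/\eta)+O(1)\big].\tag{9}$$

*Moreover, for fixed $(x,\mathcal U)$, every $i$, and every $f$ with values in $[0,1]$,*

$$E_v\log E_{\tilde z}f(\tilde y_i)\ge(1+\eta)\log Ef(y_i).\tag{10}$$

*Proof.* Let $P_b$ be the source power in frame $b$ given $\mathcal U$. The frame contributes at most
$$L\,E\big[\log(1+P_b)+\log(1+\sigma_b^{-2})\big]$$
to the left side of (9). Since $E\sigma_b^{-2}\le2\bar\gamma\ell/\eta$ by (4), Jensen's inequality gives (9).

Each entry of $\tilde y_i$ has total noise variance one, of which at most $u$ comes from $v$. Split the $\tilde z$ term into a part of variance $1-u$ and an independent remainder. By Jensen's inequality, moving the expectation over the remainder outside the logarithm cannot increase the left side of (10). Now apply (8) and use $f^{1-u}\ge f$. ∎

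### B. Selection Procedures

We call the relay signals *quantized* if their entries lie in $N^{-1}(\mathbb Z+j\mathbb Z)$ and have modulus at most $Q=(NL\bar\gamma)^2$. Appendix A shows that quantization reduces $I(M;y\mid\mathcal U,\mathcal G)$ by at most $O(nL\log\mu)$.

A *selection procedure* is run by an observer who knows $\mathcal U$ and independent random numbers $\mathcal R$. In each step, the observer names a frame $b$ and metrics $\phi_1,\dots,\phi_N$, which may depend on all earlier steps. The relay with the largest $\phi_i(s_{b,i})$ then reports $(i,s_{b,i})$, with ties going to the lowest index. The procedure is only a device of the proof.

**Lemma 3.** *For quantized signals and $q\ge1$, the list $T$ of reports from at most $qn$ selections satisfies*

$$I(M;T\mid\mathcal U,\mathcal R)\le nL\big[\log\bar\gamma+O(\log(q\mu))\big].\tag{11}$$

*Proof.* Condition throughout on $(\mathcal U,\mathcal R)$. A list $t$ determines the metrics and the winning value in every step. It occurs exactly when each winner holds the reported vector and every other relay loses to it. Hence
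$$\{T=t\}=\bigcap_i\{y_i\in\mathcal A_i(t)\}$$
for some sets $\mathcal A_i(t)$. This product structure is familiar from distributed estimation [15].

Let $\tilde P(t\mid\tilde x)$ be the law of the list when the procedure is run on the surrogate observations. Both $P(t\mid x)$ and $\tilde P(t\mid\tilde x)$ are products over the relays. Apply (10) to the indicator of $\mathcal A_i(t)$ and sum over $i$ to obtain
$$E_v\log\tilde P(t\mid x+v)\ge(1+\eta)\log P(t\mid x).$$
Therefore $\mathsf H(T\mid\tilde x)\le(1+\eta)\mathsf H(T\mid x)$, and
$$I(M;T)\le I(x;\tilde x)+\mathsf H(T\mid\tilde x)-\mathsf H(T\mid x)\le I(x;\tilde x)+\eta\,\mathsf H(T).$$
A report takes at most $e^{O(\mu)}$ values, so $\mathsf H(T)=O(nq\mu)$. Choose $\eta=1/(q\mu)$ and use (9). ∎

## V. Reduction of the Second Hop to Relay Selection

### A. Two Entropy Bounds

For two sequences of relay signals, let

$$\mathcal K(S,S')=\prod_{b=1}^n\det\big(I+(S_b-S_b')(S_b-S_b')^*\big)^{-1}.\tag{12}$$

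The next lemma is a version of the aligned-images argument of Davoodi and Jafar [16].

**Lemma 4.** *Let $\mathcal V$ contain $\mathcal U$, and let $(\mathcal V,S)$ be independent of $\mathcal G$ and of the destination noise, given $\mathcal U$. Then*

$$\mathsf h(y\mid\mathcal V,\mathcal G)\ge nL\log\big(\pi(1-\rho)\big)-E\log E'\mathcal K(S,S'),\tag{13}$$

*where $E'$ averages over $S'$ drawn from the law of $S$ given $\mathcal V$.*

*Proof.* With $\Delta_b=S_b-S_b'$, the conditional density of the output, evaluated at $y$, is
$$E'\prod_b\pi^{-L}e^{-|\Delta_bg_b+z_b|^2}.$$
By Jensen's inequality, we may move the expectation over all $\tilde g_b$ and $z_b$ inside the logarithm. Given the other variables, the vectors $\Delta_bg_b+z_b$ are independent Gaussians with covariances $I+(1-\rho)\Delta_b\Delta_b^*$. Whatever their means,
$$Ee^{-|\Delta_bg_b+z_b|^2}\le\det\big(2I+(1-\rho)\Delta_b\Delta_b^*\big)^{-1}\le(1-\rho)^{-L}\det(I+\Delta_b\Delta_b^*)^{-1}.\qquad∎$$

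The integral of $(1+|v|^2)^{-L-\epsilon}$ over $\mathbb C^L$ is at most $\pi^L/\epsilon$. Hence every random $V\in\mathbb C^L$ satisfies

$$\mathsf h(V)\le L\log\pi+\log(1/\epsilon)+(L+\epsilon)\,E\log(1+|V|^2),\qquad\epsilon>0.\tag{14}$$

### B. Probing a Frame

In the rest of this section, the signals are quantized. The observer's *record* $\Pi$ consists of $\mathcal U$ and all draws and reports so far. A *probe* of frame $b$ has two stages.

1. Draw $S_b'$ from the law of $S_b$ given the current record. Let $\delta_i=s_{b,i}-s'_{b,i}$ be the columns of $\Delta=S_b-S_b'$, and put $A_0=I_L$.

2. For $k=1,\dots,\mu$, draw weights $\omega_{k,i}=\min\{N,1/u_{k,i}\}$, where the $u_{k,i}$ are independent and uniform on $(0,1)$. Select the relay $i_k$ that maximizes $\omega_{k,i}\,\delta_i^*A_{k-1}^{-1}\delta_i$, and set

$$A_k=A_{k-1}+\omega_{k,i_k}\delta_{i_k}\delta_{i_k}^*.\tag{15}$$

The second stage adapts priority sampling [17] and online row sampling [18]. Let $\Pi$ and $\Pi^+$ be the records before and after the probe. Each $A_k$ is determined by $\Pi^+$. Moreover, $E\omega_{k,i}=\ell$ and
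$$0\le\log\det A_k\le\log\det A_\mu=O(\mu).$$

We first show that $A_\mu$ controls the remaining uncertainty about the received frame.

**Lemma 5.** $\mathsf h(y_b\mid\Pi^+,\mathcal G)\le E\log\det A_\mu+L\beta+O(L\log\mu)$.

*Proof.* Let $D_k=A_{k-1}^{-1/2}\Delta$. Denote its squared column norms by $d_i$ and their sum by $\tau$. By (15),
$$\log\det A_k-\log\det A_{k-1}=\log\big(1+\max_i\omega_{k,i}d_i\big).$$
Suppose $\tau>0$. The columns with $d_i\ge\tau/(2N)$ contribute at least $\tau/2$ to the sum. For each of them, $\omega_{k,i}d_i\ge\tau/2$ holds independently with probability $\min\{1,2d_i/\tau\}$. So the maximum is at least $\tau/2$ with probability at least $1-1/e>1/2$. Summing over $k$,
$$\sum_{k=1}^\mu E\log(1+|D_k|^2/2)\le2E\log\det A_\mu=O(\mu).$$
We may therefore fix $k$ such that $D=D_k$ satisfies $E\log(1+|D|^2)=O(1)$.

Let $\zeta\sim\mathcal{CN}(0,I_L)$ be independent of everything else. The direction of $D^T\zeta$ is independent of $g_b$ given $U_b$. Thus (4) and (7) give
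$$E\log(1+|Dg_b|^2)\le E\log(1+|\zeta^TDg_b|^2)+1\le E\log(1+|D^T\zeta|^2)+\beta+1\le\beta+O(1).$$

Finally, put
$$V=A_{k-1}^{-1/2}(y_b-S_b'g_b)=Dg_b+A_{k-1}^{-1/2}z_b.$$
Then $\mathsf h(y_b\mid\Pi^+,\mathcal G)\le E\log\det A_{k-1}+\mathsf h(V)$ and $E\log(1+|V|^2)\le\log(1+L)+\beta+O(1)$. Apply (14) with $\epsilon=1/\mu$. ∎

Next, we show that a probe either learns something about a given description of $S_b$, or is nearly as accurate as that description.

**Lemma 6.** *Let $J$ be a random variable that determines a matrix $\hat S_b$ and the matrix*
$$K_b=I+(S_b-\hat S_b)(S_b-\hat S_b)^*.$$
*Suppose that the random numbers used in the probe are independent of $(J,S,\Pi)$, and put $\iota=I(J;\Pi^+\mid\Pi)$. Then*
$$E\log\det A_\mu\le E\log\det K_b+O(L\log\mu)+O(\mu\sqrt\iota).$$

*Proof.* Let $\Theta$ consist of the weights and the triples $(i_k,s_{b,i_k},s'_{b,i_k})$ for $k\le\mu$. Let $\Theta'$ be obtained by exchanging the two vectors in every triple.

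Given $\Pi$, the pair $(S_b,S_b')$ is exchangeable. Exchanging it replaces $\Delta$ by $-\Delta$, which changes neither $i_k$ nor $A_k$. Hence $\Theta$ and $\Theta'$ have the same law given $\Pi$.

Define
$$F(J,\Theta)=\sum_{k=1}^\mu\omega_{k,i_k}\big|K_b^{-1/2}(s_{b,i_k}-\hat s_{b,i_k})\big|^2.$$
Bound the $k$th term by the corresponding sum over all relays. The weights are independent of $(J,S)$, and $|K_b^{-1/2}(S_b-\hat S_b)|^2\le L$. Hence $EF(J,\Theta)\le\mu\ell L\le\mu^2$, and so
$$\Pr\{F(J,\Theta)>\mu^3\}\le1/\mu.$$

By Pinsker's inequality, the law of $(\Pi,J,\Theta)$ is within total variation distance $\sqrt{\iota/2}$ of the law that makes $J$ and $\Theta$ independent given $\Pi$. Under the latter law, $F(J,\Theta)$ and $F(J,\Theta')$ are identically distributed. Therefore, under the true law,
$$\Pr\{F(J,\Theta')>\mu^3\}\le1/\mu+\sqrt{2\iota}.$$

If neither of these two events occurs, then
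$$\operatorname{tr}(K_b^{-1}A_\mu)\le L+2F(J,\Theta)+2F(J,\Theta')\le L+4\mu^3,$$
and hence $\log\det A_\mu\le\log\det K_b+O(L\log\mu)$. Otherwise, we use $\log\det A_\mu=O(\mu)$ and $\log\det K_b\ge0$. ∎

### C. The Reduction

A *pass* probes frames $1,\dots,n$ in turn. Let $\Pi_r$ be the record after $r$ passes.

**Theorem 1.** *For quantized signals and $\mathsf H(M)\le n\mu$, there is an $r\le\mu^5$ such that*

$$I(M;y\mid\Pi_r,\mathcal G)\le nL\Big[\beta+\log\frac1{1-\rho}+O(\log\mu)\Big].\tag{16}$$

*Proof.* Fix $r$ and put $\mathcal V=(M,\Pi_r)$. We construct a short description of $S$, show that further passes match its accuracy, and then choose $r$.

*Step 1: the description.* Given $(S,\mathcal V)$, draw $\hat S$ with probability proportional to $P_{S|\mathcal V}(\hat S)\,\mathcal K(S,\hat S)$, using fresh randomness. Define $K_b$ as in Lemma 6. By this choice of law,

$$-E\log E'\mathcal K(S,S')=E\,D\big(P_{\hat S|S,\mathcal V}\,\big\|\,P_{S|\mathcal V}\big)+\sum_bE\log\det K_b.\tag{17}$$

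The divergence term is at least $I(S;\hat S\mid\mathcal V)$, and both terms on the right are nonnegative. Since $\mathcal K\ge e^{-O(n\mu)}$, we get $I(S;\hat S\mid\mathcal V)=O(n\mu)$. Combining (17) with Lemma 4 also gives

$$\sum_bE\log\det K_b\le\mathsf h(y\mid M,\Pi_r,\mathcal G)+nL\log\frac1{1-\rho}.\tag{18}$$

The entries of $K_b$ lie in $N^{-2}(\mathbb Z+j\mathbb Z)$ and are bounded by $1+4NQ^2$, so $\mathsf H(K_b)=O(\mu^2)$. Consequently, $J=(M,\hat S,K_1,\dots,K_n)$ satisfies
$$I(J;S\mid\Pi_r)=O(n\mu^2).$$

*Step 2: further passes.* Run $p=\mu^4$ more passes. The new record is a function of $\Pi_r$, $S$ and fresh random numbers. By the chain rule, the values $\iota$ of these $np$ probes sum to
$$I(J;\Pi_{r+p}\mid\Pi_r)\le I(J;S\mid\Pi_r)=O(n\mu^2).$$
This is the accounting used in pinning arguments [19]. By concavity, the average of $\mu\sqrt\iota$ over these probes is $O(1)$.

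Write $\mathsf h_r=\mathsf h(y\mid\Pi_r,\mathcal G)$. Conditioning reduces entropy, so Lemma 5 for any of the $p$ probes of frame $b$ bounds $\mathsf h(y_b\mid\Pi_{r+p},\mathcal G)$. Apply Lemma 6 to each probe, average over the passes, and sum over $b$. This gives
$$\mathsf h_{r+p}\le\sum_bE\log\det K_b+nL\big[\beta+O(\log\mu)\big].$$
Together with (18), we obtain

$$I(M;y\mid\Pi_r,\mathcal G)\le\mathsf h_r-\mathsf h_{r+p}+nL\Big[\beta+\log\frac1{1-\rho}+O(\log\mu)\Big].\tag{19}$$

*Step 3: the choice of $r$.* Every $\mathsf h_r$ lies between $nL\log\pi e$ and $nL\log\pi e+O(n\mu)$. The differences $\mathsf h_r-\mathsf h_{r+p}$ telescope over $r=0,p,\dots,(\mu-1)p$, so one of them is $O(n)$. For that $r$, (19) gives (16). ∎

## VI. Capacity Analysis

### A. Achievable Rates

**Lemma 7.** *For every $L$ and every type of CSI, the following rates are achievable:*

*(a) $\log\bar\gamma+\log\ell-O(1)$, by decode-and-forward relay selection;*

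*(b) $\log\bar\gamma+2\log\ell-O(1)$, by compress-and-forward relaying;*

*(c) $\log\bar\gamma+\beta-\log\ell-\log\frac1{1-\rho}-O(1)$, by AF beamforming.*

*Schemes (a) and (b) use no second-hop CSI at the relays.*

*Proof.* See Appendix B. ∎

### B. Capacity Scaling

We can now state the main result.

**Theorem 2.** *There is an absolute constant $c$ such that, for all $N,L\ge1$, $\bar\gamma\ge1$, $0\le\rho<1$ and every type of CSI,*

$$\big|\,C-\log\bar\gamma-\beta\,\big|\le\log\frac1{1-\rho}+c\log\mu,\qquad\mu=\lceil2L\log(eNL\bar\gamma)\rceil.\tag{20}$$

*In particular, for fixed $\bar\gamma$, $L$ and $\rho$, we have $C=\log\bar\gamma+\beta+O(\log\log N)$, uniformly over the type of CSI.*

*Proof.* The lower bound on $C$ is Lemma 7(c). For the upper bound, take a sequence of reliable codes. By (5), $\mathsf H(M)\le n\mu$ for large $n$. Quantize the relay signals as in Appendix A, and take $r$ from Theorem 1. The record $\Pi_r$ is independent of $\mathcal G$ given $(\mathcal U,M)$, and $M$ is independent of $(\mathcal U,\mathcal G)$. Hence
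$$I(M;y\mid\mathcal U,\mathcal G)\le I(M;\Pi_r\mid\mathcal U)+I(M;y\mid\Pi_r,\mathcal G).$$
The record is a function of $\mathcal U$, $\mathcal R$ and the reports from at most $\mu^6n$ selections. Lemma 3 therefore bounds the first term by $nL[\log\bar\gamma+O(\log\mu)]$, and (16) bounds the second. Fano's inequality completes the proof. ∎

**Theorem 3.** *Fix $\bar\gamma$, $L$ and $\rho<1$, and let the CSI be any function of the estimated SNRs. Then $C=\Theta(\log\log N)$. If $L=1$ and $\rho=0$, then, uniformly in $\bar\gamma\ge1$,*

$$2\log\ell-O(1)\le C-\log\bar\gamma\le3\log\ell+O(1).\tag{21}$$

*Proof.* The first claim follows from Lemma 1, Lemma 7(a) and Theorem 2. The lower bound in (21) is Lemma 7(b). The upper bound is proved in Appendix C. ∎

### C. On the Capacity Potential of Relay Selection

In analogy with the diversity order, define the *array order* as $G_a=\lim_{N\to\infty}C/\log N$. We keep $\bar\gamma$ fixed and allow $L$ and $1/(1-\rho)$ to grow as $N^{o(1)}$. Theorem 2 then gives $G_a=\lim\beta/\log N$, whereas the cut-set bound gives only $G_a\le1$.

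*1) SNR estimates.* This is the information on which relay selection is based in [5], [6]. Here $G_a=0$, even if $\rho$ tends to one at the permitted speed. No space-time code, lattice code or other relay operation has a positive array order. For fixed $L$ and $\rho$, selection is within $O(\log\log N)$ of capacity. By Lemma 7(b), this difference is indeed of order $\log\log N$ for scheme (a), whose rate is $\log(\bar\gamma\ell)+O(1)$.

*2) Complex estimates.* If $\rho=N^{-a}$ with $a>0$, then $G_a=\max\{1-a,0\}$. Full array order is obtained exactly when $\rho=N^{-o(1)}$. Thus even poor phase estimates suffice. This contrasts with the diversity order of selection, which requires $\rho$ to approach one quickly [6].

*3) Limited feedback.* For fixed $\rho>0$ and $B=N^\alpha$ bits per frame, the best quantizer gives $G_a=\min\{\alpha,1\}$. Full array order therefore requires $N^{1-o(1)}$ feedback bits per frame. The $\log_2N$ bits that identify a selected relay give array order zero, however they are used.

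## VII. Discussions

The converse extends to the multi-antenna setting of [3] without second-hop CSI. Suppose that the source and the destination each have $K$ antennas, and that $\rho=0$. Then the right side of (9) is multiplied by $K$, Lemma 4 holds with $\mathcal K^K$ in place of $\mathcal K$, and Lemma 5 is applied to each receive antenna. The same proof gives $C\le K\log\bar\gamma+O(\log\mu)$, with constants depending on $K$.

Some questions remain open. We have not optimized $c$, and even in fast fading the exact coefficient of $\log\log N$ is unknown. The error term in (20) becomes of order $\log N$ when $L$ or $1/(1-\rho)$ grows as a power of $N$, so quasi-static fading is not covered. The proof also requires that the estimation errors stay unknown to the relays. It therefore excludes later feedback of the exact channels or of the destination's output.

## VIII. Conclusions

We determined the capacity of the $N$-relay fading network with imperfect CSI to within $O(\log\log N)$. At this precision, its array gain equals the beamforming gain that the CSI supports. Without phase information, the $\log N$ growth suggested by the cut-set bound is unattainable, and relay selection achieves the optimal order of growth.

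## Appendix A: Quantization of the Relay Signals

Form $\bar S$ by setting entries of modulus above $Q$ to zero and rounding all other real and imaginary parts toward zero, to multiples of $1/N$. Each relay can do this locally. Let $\bar y_b=\bar S_bg_b+z_b'$, with fresh noise $z_b'$. Conditioned on $(\mathcal U,\mathcal G)$,
$$I(M;y)-I(M;\bar y)\le I(M;y\mid\bar y)\le\sum_b\mathsf h(y_b-\bar y_b)-nL\log\pi e.$$

With $P_b=|S_b|^2$, we have $|S_b-\bar S_b|^2\le2L/N+P_b1\{P_b>Q^2\}$. Using $\log(1+t)\le4t^{1/4}$ and the Cauchy–Schwarz inequality,
$$\begin{aligned}
E\log(1+|y_b-\bar y_b|^2)&\le\log(1+4L)+4E\big[|g_b|^{1/2}P_b^{1/4}1\{P_b>Q^2\}\big]\\
&\le\log(1+4L)+4Q^{-1/2}N^{1/4}(EP_b)^{1/2}.
\end{aligned}$$
The average of $EP_b$ over the frames is at most $NL\bar\gamma$, so the last term averages to at most $4$. By (14) with $\epsilon=1$, the loss is $O(nL\log\mu)$.

## Appendix B: Proof of Lemma 7

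*(a)* In each frame, the source serves the relay with the strongest first hop. Each relay decodes its share of the message. The relays then transmit in turn, each for a fraction $1/N$ of the time at power $N\bar\gamma$. The rate is
$$\min\Big\{E\log\big(1+\bar\gamma\max_i|h_i|^2\big),\;E\log\big(1+N\bar\gamma|g_1|^2\big)\Big\}=\log(\bar\gamma\ell)+O(1).$$

*(b)* Use independent Gaussian inputs and the test channels $\hat y_i=\sqrt{\kappa_i}\,y_i+\sqrt{1-\kappa_i}\,\hat z_i$. Here $\kappa_i=1/2$ if $|h_i|^2>\log(N/\ell)$, and $\kappa_i=1/(2N)$ otherwise. Count the fading coefficients as channel outputs. Noisy network coding [20, Thm. 1] achieves the minimum, over relay sets $\Omega$, of
$$I(x,s_\Omega;\hat y_{\Omega^c},y\mid s_{\Omega^c})-I(y_\Omega;\hat y_\Omega\mid x,S,\hat y_{\Omega^c},y).$$
For $|\Omega|=k$, this equals, per symbol,
$$E\log\Big(1+\bar\gamma\sum_{i\le k}|g_i|^2\Big)+E\log\Big(1+\bar\gamma\sum_{i>k}\kappa_i|h_i|^2\Big)+kE\log(1-\kappa_1).$$
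The expression is concave in $k$, so it suffices to check the endpoints.

At $k=N$, it is at least
$$\log(N\bar\gamma)-\ell\log2-2\ge\log\bar\gamma+2\log\ell-O(1).$$

At $k=0$, it is at least $\log\bar\gamma+E\log\Sigma$, where $\Sigma=\sum_i\kappa_i|h_i|^2$. The number of relays above the threshold is binomial with mean $\ell$. By Chebyshev's inequality, $\Sigma\ge(\ell/4)\log(N/\ell)$ with probability at least $1-4/\ell$. Hence $E\log^+\Sigma\ge2\log\ell-O(1)$. Also, $\Sigma\ge|h|^2/(2N)$ gives $E\log^+(1/\Sigma)=O(1)$ by convexity.

*(c)* Let $w=w(U)$ attain the maximum in (7). Relay $i$ transmits $2^{-1/2}w_i(h_i^*/|h_i|)y_i$, which meets its power constraint. The end-to-end SNR is
$$\frac{\bar\gamma\,\big|\sum_iw_ig_i|h_i|\big|^2}{2+\sum_i|w_ig_i|^2}.$$
By (4), the logarithm of the denominator has mean at most $\log(2+\ell)$.

Latała [21] proved that $E\log\|X\|\ge\log E\|X\|-O(1)$ for every log-concave random vector $X$ and every seminorm. The vector $(|h_i|)_i$ is log-concave, and its entries have mean $\sqrt\pi/2$. Therefore
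$$E\log\Big|\sum_iw_ig_i|h_i|\Big|^2\ge E\log|w^Tg|^2-O(1).$$
Finally, (6) gives $\Pr\{|w^Tg|^2<t\}\le t/(1-\rho)$, so
$$E\log|w^Tg|^2=\beta-E\log(1+|w^Tg|^{-2})\ge\beta-\log\frac1{1-\rho}-O(1).$$

## Appendix C: The Converse in Fast Fading

Let $L=1$ and $\rho=0$. No quantization is needed here. Take $\eta=1/\ell$ and $\epsilon=\eta/2$, and condition all information quantities on $(\mathcal U,\mathcal G)$.

Lemma 4 with $\mathcal V=(x,\mathcal U)$ gives

$$\mathsf h(y\mid x)\ge n\log\pi+W,\qquad W=-E\log E'\mathcal K(S,S').\tag{22}$$

We twice use the following form of Jensen's inequality:

$$E_1\log E_2e^{\phi}\ge\log E_2e^{E_1\phi}.\tag{23}$$

Let $\tilde S$ be the signals that the relays would produce from the surrogate observations, and let $\tilde E$ average over them given $\tilde x$. With $q(t)=(\epsilon/\pi)(1+|t|^2)^{-1-\epsilon}$, the function $\tilde E\prod_bq(y_b-\tilde S_bg_b)$ is a density in $y$. Its cross-entropy bounds $\mathsf h(y\mid\tilde x)$. For fixed $\Delta$, we have $E\log(1+|\Delta g_b+z_b|^2)\le\log(2+|\Delta|^2)$. Applying (23) with $E_1$ over the $g_b$ and $z_b$ gives

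$$\mathsf h(y\mid\tilde x)\le n\log(4\pi/\epsilon)-E\log\tilde E\,\mathcal K(S,\tilde S)^{1+\epsilon}.\tag{24}$$

Now fix $(x,S,\mathcal U)$, and let $\xi_1,\dots,\xi_n$ be independent unit exponentials. For $d\ge0$,
$$(1+d)^{-1}=Ee^{-\xi_bd},\qquad(1+d)^{-1-\epsilon}\ge E\big[\xi_b^\epsilon e^{-\xi_bd}\big].$$
Thus $E'\mathcal K=E_\xi F(\xi)$, where
$$F(\xi)=\prod_iE'\exp\Big(-\sum_b\xi_b|s_{b,i}-s'_{b,i}|^2\Big).$$
The same factorization over the relays holds for $\tilde S$. Apply (23) with $E_1=E_v$, and then (10) to each factor. This yields
$$E_v\log\tilde E\,\mathcal K^{1+\epsilon}\ge\log E_\xi\Big[F(\xi)^{1+\eta}\prod_b\xi_b^\epsilon\Big]\ge(1+\eta)\log E_\xi F(\xi)-\frac{n\eta}2\log\pi.$$
The last step is Hölder's inequality with $E\xi_b^{-\epsilon/\eta}=\sqrt\pi$.

Combining this with (22), (24) and (9),
$$I(x;y)\le I(x;\tilde x)+\mathsf h(y\mid\tilde x)-\mathsf h(y\mid x)\le n\big[\log\bar\gamma+3\log\ell+O(1)\big]+\eta W.$$
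If $I(x;y)<n\log\bar\gamma$, there is nothing to prove. Otherwise, (22) and $\mathsf h(y)\le n\log(\pi e(1+N\bar\gamma))$ give $W\le2n\ell$, so $\eta W\le2n$. Fano's inequality proves the upper bound in (21).
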